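# Fair Coded Caching over Fading Channels with Unrestricted Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Destounis, Ghorbel, Paschos and Kobayashi gave an online policy for coded caching over fading Gaussian broadcast channels. With backlog $O(V)$, its alpha-fair utility is within $O(1/V)$ of the best obtainable by multicasting the standard XOR codewords. We give a policy with the same tradeoff and compare it with *all* delivery codes. For exchangeable fading and decentralized placement, we determine the exact sum capacity for every number of users, power and cache size, and the policy attains the information-theoretic optimum of every equally weighted alpha-fair utility. For independent fading with arbitrary user statistics and weights, it achieves the whole capacity region within a factor of 17, even against coded placements of a large library. Its per-user loss against the best delivery for decentralized placement vanishes in large Rayleigh-fading networks. The earlier class of policies can lose an unbounded factor. The exact capacity region for general asymmetric fading remains open.

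## I. Introduction

Coded caching [2], [3] uses stored content to make one transmission useful to several receivers. On a fading channel, the transmitter must also choose which receivers to serve in each slot while treating them fairly in the long run.

Destounis et al. [1] solved this control problem under a restriction on delivery. Files are combined into the XOR codewords of [3], and each transmitted part of a codeword is decoded by all its recipients within one slot. Their main result [1, Theorem 6] gives utility within $O(1/V)$ of the optimum over the resulting region $\Lambda^{CC}$, with backlog $O(V)$. Two questions remain. *What is the optimum when delivery is unrestricted? Can an online policy reach it?*

Our contributions are as follows.

1. We prove an outer bound for every delivery code and every fading law (Theorem 2). For exchangeable fading, a nested superposition scheme meets it in sum rate (Theorem 3).
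2. For independent, non-identical fading, we approximate the entire region, both additively and within a universal factor (Theorem 4).
3. We give an online policy that attains these rates without knowing the fading law, given only an upper bound on a second moment. Its rate region always contains $\Lambda^{CC}$ (Theorem 5), and the gain can be arbitrarily large (Section V).

### A. Related work

Opportunistic scheduling of XOR codewords was also studied in [4], [5]. The closest transmission scheme to ours is the state-adaptive coded caching of Saeedi Bidokhti, Wigger, Yener and El Gamal [6]. For centralized placement and symmetric fading, it serves a fixed number of strongest users, each at its own rate. The underlying coding idea is Tuncel's [7], and it was also used against the worst-user bottleneck in [8]. We superpose such transmissions over a chain of groups. We know of no earlier matching converse, even for the single-layer scheme.

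For channels without fading, Salman and Varanasi [9] solved the two-user problem with uncoded placement. For $K$ users, Amiri and Gündüz [10] gave inner and outer bounds, and Joudeh et al. [11] obtained a factor of 2.01 in the high-SNR limit. Fading without transmitter knowledge is treated in [12]. General message side information is difficult already for three receivers [13].

Our converse combines two known techniques. One is the use of submodularity and threshold families by Tian [14] and by Salimi, Liu and Cui [15] for noiseless broadcast networks. The other is Bergmans' entropy power argument [16]. The new step is a monotone family of effective powers that lets them work together when the order of the users changes over time. The control analysis is the standard drift-plus-penalty method [17], as in [1].

## II. System Model and Problem Formulation

### A. Channel and Caches

Logarithms are natural. A slot contains $n$ channel uses, and user $k\in[K]$ receives
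$$\mathbf y_k(t)=\sqrt{h_k(t)}\,\mathbf x(t)+\boldsymbol\nu_k(t),\qquad \boldsymbol\nu_k(t)\sim\mathcal{CN}(0,I_n).$$
The constraint $\mathbb E\|\mathbf x(t)\|^2\le nP$ applies in each slot and for each fading realization. The vectors $\mathbf h(t)\in[0,\infty)^K$ are i.i.d. over slots and known to the transmitter. Fading is *exchangeable* if its law is invariant under permutations of the users, and *independent* if $h_1,\dots,h_K$ are independent.

Let $h_{(1)}\ge\dots\ge h_{(K)}$ be the sorted gains, with $h_{(K+1)}=0$. Put
$$c_k=\log(1+Ph_k),\qquad u(\eta,z)=\frac{\eta}{1+\eta z}.$$
We assume $0<\mathbb Ec_k^2<\infty$. The function $u$ increases in $\eta$ and is the $z$-derivative of $\log(1+\eta z)$. For a vector $\mathbf R$ and a set $\mathcal K$ of users, write $R(\mathcal K)=\sum_{k\in\mathcal K}R_k$.

The library has $N$ independent, uniformly distributed files of $F$ nats. Under decentralized placement, each user independently stores a random fraction $m\in(0,1)$ of each file. A subfile requested by $k$ and not cached by $k$ has *label* $S\ni k$ if the users caching it are exactly $S\setminus\{k\}$. As in [1], files are large, so this subfile is a fraction
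$$\pi_S=m^{|S|-1}(1-m)^{K-|S|}$$
of the missing part of the file.

We count each file as its $(1-m)F$ missing nats and measure data in units of $n$ nats. A rate $R_k$ thus corresponds to $nR_k/((1-m)F)$ files per slot. Each user has an infinite reservoir of requests.

### B. Queueing Structure

We keep a first-in-first-out queue for each pair $(k,S)$ with $k\in S$. Admitting an amount $a_k(t)$ of user $k$'s request stream gives
$$Q_{k,S}(t+1)=[Q_{k,S}(t)-\mu_{k,S}(t)]^++\pi_Sa_k(t),\qquad Q_{k,S}(0)=0,\tag{1}$$
where $\mu_{k,S}$ is the offered service. Data of different users are combined only when they are transmitted.

### C. Transmissions over the Wireless Channel

We adopt two conventions of [1]: headers are negligible, and slots are long enough for achievable rates to be treated as error-free. Our converses use neither.

Data are sent to groups $\mathcal I\subseteq[K]$. A rate offered to user $k$ in group $\mathcal I$ may be divided freely among the queues $(k,S)$ with $S\supseteq\mathcal I$. All other members of the group then have these data in their caches. A *power split* is a vector $0=z_0\le z_1\le\dots\le z_K\le P$. In each slot, the transmitter chooses a power split and one of two modes.

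**Common mode.** Each group $\mathcal I$ receives the XOR of its members' data at a common rate $\mu_{\mathcal I}$. The rates lie in the region $\Gamma(\mathbf h)$ of [1, Theorem 1]:
$$\sum_{\mathcal I:\text{ weakest member has rank }i}\mu_{\mathcal I}\le\log\frac{1+h_{(i)}z_i}{1+h_{(i)}z_{i-1}},\qquad i\in[K].\tag{2}$$

**Nested mode.** Order the users arbitrarily and let $\mathcal I_q$ contain the first $q$ of them. In group $\mathcal I_q$, each member $k$ is offered its own rate
$$\log\frac{1+h_kz_q}{1+h_kz_{q-1}}.\tag{3}$$

To achieve (3), superpose $K$ independent Gaussian codebooks. Codebook $q$ has power $z_q-z_{q-1}$ and is indexed by the tuple of messages for the members of $\mathcal I_q$. The user in position $i$ decodes and subtracts layers $K,K-1,\dots,i$ in turn, treating lower layers as noise. It belongs to all these groups, so it knows every coordinate of each index except its own. It therefore searches a Gaussian codebook of its own rate, and the point-to-point coding theorem gives (3).

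Let $\mathcal M(\mathbf h)$ be the compact set of service arrays $(\mu_{k,S})$ available in the two modes. Telescoping (2) or (3) gives
$$\sum_{S\ni k}\mu_{k,S}\le c_k.\tag{4}$$

## III. The Fair File Delivery Problem

The objective is $U(\mathbf R)=\sum_kg_k(R_k)$, where each $g_k$ is concave, nondecreasing and differentiable on $[0,\infty)$, with $g_k'(0)<\infty$. This includes the weighted alpha-fair utilities of [1]. We compare four closed regions of nonnegative rates.

- **$\Lambda^{CC}$, the region of [1, Theorem 2].** It requires combining rates $\sigma_{\mathcal J}\ge0$ and a random $(\mu_{\mathcal I})\in\Gamma(\mathbf h)$ with
$$R_k\le\sum_{\mathcal J\ni k}\sigma_{\mathcal J},\qquad \mathbb E\mu_{\mathcal I}\ge\sum_{\mathcal J\supseteq\mathcal I}m^{|\mathcal I|-1}(1-m)^{|\mathcal J|-|\mathcal I|}\sigma_{\mathcal J}.\tag{5}$$
The coefficients are the XOR lengths of [3] in our units. (The exponents displayed for these lengths in the arXiv version of [1] appear to be misprinted.) We omit the cap on $\sigma_{\mathcal J}$, which only enlarges the region.

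- **$\Lambda^{NS}$, the region with nested superposition.** It is the closure of the set of $\mathbf R$ for which some *static policy*, meaning a randomized choice of $\boldsymbol\mu\in\mathcal M(\mathbf h)$, has $\mathbb E\mu_{k,S}\ge\pi_SR_k$ for all $k\in S$. It is convex and closed under lowering rates.

- **$\Lambda$, the capacity region for decentralized placement.** It is the closure of the rates deliverable with vanishing error probability by arbitrary codes over $T$ slots, as $nT\to\infty$. Requested files are distinct, as in [1]. All terminals may share randomness and know the whole fading sequence in advance.

- **$\Lambda^{\rm all}$, the capacity region for arbitrary placement.** The definition is the same, except that each cache $Z_k$ is any function of the library of size at most $mNF$ nats, chosen before requests and fading are known. Delivery must succeed for every list of distinct requests. The library is large, in that the number of requested files is $o(N)$.

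**Lemma 1.** *For every fading law, $\Lambda^{CC}\subseteq\Lambda^{NS}\subseteq\Lambda$.*

The proofs for this section are in the Appendix.

### A. An Outer Bound on the Feasibility Region

An *up-set* is a family $\mathcal U$ of nonempty subsets of $[K]$ that is closed under taking supersets. Define
$$h_{\mathcal U}=\max_{S\in\mathcal U}\min_{k\in S}h_k,\qquad h_\emptyset=0,\qquad\mathcal U_k=\{S:k\in S\}.$$

**Theorem 2.** *Let $\mathbf R\in\Lambda$. There are random variables $z_{\mathcal U}\in[0,P]$, one for each up-set and jointly distributed with $\mathbf h$, with the following properties.*

1. *If $\mathcal U\subseteq\mathcal U'$, then $z_{\mathcal U'}\le z_{\mathcal U}$. For the family of all nonempty sets, $z_{\mathcal U}=0$.*
2. *The function $J(\mathcal U)=\mathbb E\log(1+h_{\mathcal U}z_{\mathcal U})$ is submodular.*
3. *For every $k$ and $\mathcal U$, with $\mathcal U'=\mathcal U\cup\mathcal U_k$,*
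$$R_k\sum_{S\ni k,\ S\notin\mathcal U}\pi_S\le\mathbb E\log(1+h_{\mathcal U'}z_{\mathcal U})-J(\mathcal U').\tag{6}$$

### B. Exchangeable Fading

Let $\beta_q=\Pr\{\mathrm{Bin}(K-1,m)\le q-1\}$ be the fraction of missing data whose label has size at most $q$. For a power split $\mathbf z$ jointly distributed with $\mathbf h$, put
$$\Phi_q(\mathbf z)=\mathbb E\sum_{i=1}^q\log\frac{1+h_{(i)}z_q}{1+h_{(i)}z_{i-1}},\qquad R^*=\frac1K\max_{\mathbf z}\min_{q\in[K]}\frac{\Phi_q(\mathbf z)}{\beta_q}.\tag{7}$$

**Theorem 3.** *For every fading law, each $\mathbf R\in\Lambda$ satisfies $\sum_kR_k\le KR^*$. For exchangeable fading, $(R^*,\dots,R^*)\in\Lambda^{NS}$, so $KR^*$ is the sum capacity. Moreover,*
$$KR^*=\min_{\boldsymbol\psi}\ \mathbb E\int_0^P\max_{q\in[K]}\ \psi_q\sum_{i=1}^q\frac{h_{(i)}}{1+h_{(i)}z}\,dz,\tag{8}$$
*where $\psi_1\ge\dots\ge\psi_K\ge0$ and $\sum_q\psi_q(\beta_q-\beta_{q-1})=1$.*

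*Remark.* The converse and the achievability proof use only that $\pi_S$ depends on $|S|$. For centralized placement with integer $Km$, all labels have size $Km+1$. The constraints $KR\beta_q\le\Phi_q$ then give the sum capacity $\mathbb E\sum_{i\le Km+1}\log(1+Ph_{(i)})$. Hence the single-layer scheme of [6] is optimal for that placement under a per-slot power constraint.

### C. Independent Fading

Choose $\tau_k\ge0$ with $\Pr\{c_k>\tau_k\}\le m\le\Pr\{c_k\ge\tau_k\}$, and define
$$v_k=m\tau_k+\mathbb E(c_k-\tau_k)^+,\qquad C(\mathcal K)=\mathbb E\max_{k\in\mathcal K}c_k.$$
Thus $v_k$ is the rate that user $k$ would obtain with exclusive use of its best fraction $m$ of the slots. Put
$$\Delta=2\sqrt{v([K])\,C([K])}+2C([K]).$$

**Theorem 4.**

*(a) For independent fading, $\mathbf v\in\Lambda^{NS}$.*

*(b) For every fading law and every $\mathbf R\in\Lambda$, we have $\sum_k(R_k-v_k)^+\le\Delta$.*

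*(c) For independent fading, $\Lambda^{\rm all}\subseteq17\,\Lambda^{NS}$.*

## IV. Proposed Online Delivery Scheme

Fix $V>0$ and a constant $A>0$ with $A^2\ge\max_k\mathbb Ec_k^2$.

### A. Admission Control

In slot $t$, admit
$$a_k(t)\in\arg\max_{0\le a\le A}\Big[Vg_k(a)-a\sum_{S\ni k}\pi_SQ_{k,S}(t)\Big].\tag{9}$$

### B. Scheduling and Transmission

After observing $\mathbf h(t)$, choose
$$\boldsymbol\mu(t)\in\arg\max_{\boldsymbol\mu\in\mathcal M(\mathbf h(t))}\sum_{k,S}Q_{k,S}(t)\mu_{k,S},\tag{10}$$
and update the queues by (1). Within a group $\mathcal I$, this rule serves each member's longest queue among the labels containing $\mathcal I$.

### C. Performance Analysis

Let $D_k(T)$ be the total size of the files completely delivered to user $k$ by slot $T$. Put $\overline U=\liminf_{T\to\infty}U(\mathbf D(T)/T)$ and $B=KA^2$. The following is our main result.

**Theorem 5.** *Under (9)–(10), for all $k$ and $t$,*
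$$\sum_{S\ni k}\pi_SQ_{k,S}(t)\le Vg_k'(0)+A.\tag{11}$$
*In particular, the total backlog is $O(V)$ on every sample path. The following hold almost surely.*

*(a) For every fading law,*
$$\overline U\ge\max_{\Lambda^{NS}}U-\frac BV\ge\max_{\Lambda^{CC}}U-\frac BV.$$

*(b) For exchangeable fading and $g_1=\dots=g_K=g$,*
$$\overline U\ge\max_{\Lambda}U-\frac BV=Kg(R^*)-\frac BV.$$

*(c) For independent fading and arbitrary $g_k$,*
$$\overline U\ge\max_\Lambda U-\Delta\max_kg_k'(v_k)-\frac BV\qquad\text{and}\qquad\overline U\ge\max_{\mathbf R\in\Lambda^{\rm all}}U(\mathbf R/17)-\frac BV.$$

*Proof.* Appendix F proves (11) and the first inequality of (a). The second follows from Lemma 1. For (b), Theorem 3 and Jensen's inequality give $U\le Kg(R^*)$ on $\Lambda$, with equality at a point of $\Lambda^{NS}$. For (c), concavity gives $g_k(R_k)\le g_k(v_k)+g_k'(v_k)(R_k-v_k)^+$, so the first bound follows from Theorem 4(a),(b). The second follows from Theorem 4(c). ∎

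For example, fix $P$ and $m$, and take independent Rayleigh channels whose mean gains lie in a fixed compact subset of $(0,\infty)$. Then $C([K])=O(\log\log K)$, and the $v_k$ are bounded away from zero and infinity. For fixed $\alpha$ and bounded weights, the loss per user in the first bound of (c) is $O(\sqrt{\log\log K/K})+A^2/V$.

## V. Numerical Examples

We measure the gain over $\Lambda^{CC}$ through the following bound.

**Proposition 6.** *Let the gains be i.i.d. with finite mean and tail $G(\eta)=\Pr\{h_1\ge\eta\}$. As $K\to\infty$, we have $R^*\to v_1$, whereas*
$$\limsup_{K\to\infty}\ \max_{\mathbf R\in\Lambda^{CC}}\frac1K\sum_kR_k\le\int_0^P\sup_{\eta\ge0}G(\eta)u(\eta,z)\,dz.\tag{12}$$

**Example 1 (Rayleigh fading).** Let $G(\eta)=e^{-\eta}$. The maximizer in (12) satisfies $z=(1-\eta)/\eta^2$, so the bound equals
$$\int_{2/(1+\sqrt{1+4P})}^1\Big(\frac2\eta-1\Big)e^{-\eta}\,d\eta.$$
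Our limit is $v_1=\int_{\log(1/m)}^\infty\log(1+P\eta)e^{-\eta}\,d\eta$. For the parameters simulated in [1], namely $m=0.6$ and $P=10$, these values are about $1.135$ and $1.577$ nats per channel use. In a large network, the optimum exceeds the best sum rate in $\Lambda^{CC}$ by more than a third.

**Example 2 (unbounded gain).** Fix any $m$ and let $\bar h\ge1/m$. Take $h_1\in[1,\bar h]$ with $G(\eta)=1/\eta$ on that interval, and take $P=1/\bar h$. The right side of (12) is at most $P$. Since $c_1\ge Ph_1\log2$,
$$v_1\ge P\log2\int_0^m\min(1/p,\bar h)\,dp=P\log2\,\big(1+\log(m\bar h)\big).$$
The ratio is unbounded as $\bar h\to\infty$. Thus no universal factor relates $\Lambda^{CC}$ to $\Lambda$, even for i.i.d. users.

## VI. Conclusions

For exchangeable fading and equal weights, nested superposition with queue-based scheduling is optimal among all delivery codes for decentralized placement. Coding across slots and knowledge of future fading give no further gain. For independent fading with arbitrary statistics and weights, we have additive and constant-factor guarantees.

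We have not determined the exact region for asymmetric fading or unequal weights, and we do not claim that $\Lambda^{NS}=\Lambda$. As in [1], the number of queues, the scheduling cost and the constant in the total backlog grow rapidly with $K$.

## VII. Appendix: Proofs

### A. Proof of Lemma 1

The coefficient of $\sigma_{\mathcal J}$ in the second constraint of (5) equals $\sum_{S:S\cap\mathcal J=\mathcal I}\pi_S$. We may therefore divide the rate of group $\mathcal I$ in fixed proportions so that each label $S\supseteq\mathcal I$ receives, on average, at least $\pi_S\sum_{\mathcal J:\mathcal J\cap S=\mathcal I}\sigma_{\mathcal J}$. Summing over $\mathcal I\ni k$, queue $(k,S)$ receives at least $\pi_S\sum_{\mathcal J\ni k}\sigma_{\mathcal J}\ge\pi_SR_k$.

For the second inclusion, run a static policy at slightly reduced rates. Take $T$ large enough for the law of large numbers, and then $n$ large enough for reliable decoding in all $T$ slots. ∎

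### B. Proof of Theorem 2

Fix a code, a request list and a fading sequence. All information quantities are conditioned on the code's randomness, so the input is a function of the library $W$.

Only the marginal channels affect each user's error probability. We may thus generate all outputs from
$$Y_t(\gamma)=\gamma\,\mathbf x(t)+\xi_t(\gamma),\qquad\gamma\ge0,$$
where the $\xi_t$ are independent standard Brownian motions in $\mathbb C^n$. Up to scaling, user $k$ observes $Y_t(h_k(t))$. For a sequence $\boldsymbol\gamma=(\gamma_t)$, let $Y[\boldsymbol\gamma]$ collect the paths of $Y_t$ on $[0,\gamma_t]$. The endpoint of each path is a sufficient statistic for the input.

Let $\delta$ be the largest conditional entropy of a user's request given its output and cache. By Fano's inequality, the average of $\delta$ over the fading is $o(nT)$. The next lemma holds for any placement.

**Lemma 7.** *To each $\boldsymbol\gamma$ and each function $\Theta$ of $W$ one can assign numbers $z_t(\boldsymbol\gamma,\Theta)\in[0,P]$ such that*
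$$I(W;Y[\boldsymbol\gamma]\mid\Theta)=n\sum_t\log\big(1+\gamma_tz_t(\boldsymbol\gamma,\Theta)\big).\tag{13}$$
*They vanish for $\Theta=W$, and they do not increase when $\boldsymbol\gamma$ increases or $\Theta$ is refined.*

*Moreover, let $M$ be part of user $k$'s request. Suppose that $\Theta'$ determines $(\Theta,M,Z_k)$ and that $\gamma'_t=\max(\gamma_t,h_k(t))$. Then*
$$H(M\mid\Theta,Z_k)\le\delta+n\sum_t\log\frac{1+\gamma'_tz_t(\boldsymbol\gamma,\Theta)}{1+\gamma'_tz_t(\boldsymbol\gamma',\Theta')}.\tag{14}$$

*Proof.* Suppose $(\mathbf x(t),\Omega)$ is independent of $\xi_t$. For $\gamma>0$, define $\zeta(\gamma,\Omega)$ by
$$I(\mathbf x(t);Y_t(\gamma)\mid\Omega)=n\log(1+\gamma\zeta(\gamma,\Omega)).$$
With $\mathsf h$ denoting differential entropy, this says
$$\exp\big(\mathsf h(Y_t(\gamma)/\gamma\mid\Omega)/n\big)=\pi e\,\big(\zeta(\gamma,\Omega)+1/\gamma\big).$$
The power constraint gives $0\le\zeta\le P$, and refining $\Omega$ cannot increase $\zeta$.

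The conditional entropy power inequality [18, Ch. 2] implies that adding independent $\mathcal{CN}(0,\sigma^2I_n)$ noise increases the left side by at least $\pi e\sigma^2$. For $0<\tilde\gamma<\gamma$, taking $\sigma^2=1/\tilde\gamma-1/\gamma$ gives $\zeta(\tilde\gamma,\Omega)\ge\zeta(\gamma,\Omega)$. Define $\zeta(0,\Omega)$ as the monotone limit.

Now let $\Omega_t$ consist of $\Theta$ and the part of $Y[\boldsymbol\gamma]$ before slot $t$. Set $z_t(\boldsymbol\gamma,\Theta)=\zeta(\gamma_t,\Omega_t)$. The stated properties follow from those of $\zeta$, and (13) is the chain rule. Finally,
$$\begin{aligned}H(M\mid\Theta,Z_k)-\delta&\le I(M;Y[\boldsymbol\gamma']\mid\Theta,Z_k)\le I(\Theta';Y[\boldsymbol\gamma']\mid\Theta)\\&=I(W;Y[\boldsymbol\gamma']\mid\Theta)-I(W;Y[\boldsymbol\gamma']\mid\Theta').\end{aligned}$$
Apply (13) and $z_t(\boldsymbol\gamma',\Theta)\le z_t(\boldsymbol\gamma,\Theta)$ to obtain (14). ∎

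Return to decentralized placement. Let $W_{k,S}$ be the data requested by $k$ with label $S$, and let $W_0$ be the rest of the library. These variables are independent. For an up-set $\mathcal U$, let $\mathbf h_{\mathcal U}=(h_{\mathcal U}(t))_t$ and define
$$\Theta_{\mathcal U}=\big(W_0,(W_{k,S})_{k\in S\in\mathcal U}\big),\qquad z_{\mathcal U}(t)=z_t(\mathbf h_{\mathcal U},\Theta_{\mathcal U}).$$

*Property 1* holds in every slot by Lemma 7.

*Property 2.* Cut each path $Y_t$ at the gains $h_1(t),\dots,h_K(t)$. Give the increment ending at $\gamma$ the label $\{k:h_k(t)\ge\gamma\}$. This label lies in $\mathcal U$ exactly when $\gamma\le h_{\mathcal U}(t)$. Let $O_{\mathcal U}$ collect $W_0$ and all subfiles and increments with labels in $\mathcal U$. By sufficiency,
$$I(W;O_{\mathcal U})=H(\Theta_{\mathcal U})+I(W;Y[\mathbf h_{\mathcal U}]\mid\Theta_{\mathcal U}).$$
The items in these collections are conditionally independent given $W$. Hence the information that one item adds about $W$ cannot increase as more items are given, and the left side is submodular in $\mathcal U$. The term $H(\Theta_{\mathcal U})$ is modular. By (13), the function $\sum_t\log(1+h_{\mathcal U}(t)z_{\mathcal U}(t))$ is submodular.

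*Property 3.* Apply (14) with $\boldsymbol\gamma=\mathbf h_{\mathcal U}$, $\Theta=\Theta_{\mathcal U}$, $\Theta'=\Theta_{\mathcal U'}$ and $M=(W_{k,S})_{S\notin\mathcal U}$. Here $h_{\mathcal U'}=\max(h_{\mathcal U},h_k)$, and $M$ is independent of $(\Theta_{\mathcal U},Z_k)$. The left side of (14) is therefore $nTR_k\sum_{S\ni k,\,S\notin\mathcal U}\pi_S+o(nT)$.

Average over the fading sequence and a uniformly chosen slot. This gives random variables with Properties 1 and 2 that satisfy (6) up to $o(1)$. The law of $\mathbf h$ is fixed and the $z_{\mathcal U}$ are bounded, so the joint laws have a weakly convergent subsequence. All integrands are continuous and dominated by $\max_kc_k$, so the properties pass to the limit. The same compactness covers the closure in the definition of $\Lambda$, and shows that the maximum in (7) is attained. ∎

We shall use submodularity in the following standard form. For an increasing function $\chi$ from labels to nonnegative integers, put $\widehat J(\chi)=\sum_{i\ge1}J(\{\chi\ge i\})$. For any up-sets $\mathcal A_j$,
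$$\widehat J\Big(\sum_j\mathbf 1_{\mathcal A_j}\Big)\le\sum_jJ(\mathcal A_j).\tag{15}$$
To see this, repeatedly replace an incomparable pair by its union and intersection. This preserves the sum of indicators and does not increase the right side. It strictly increases $\sum_j|\mathcal A_j|^2$, so the process ends in a chain, for which (15) is an equality.

### C. Proof of Theorem 3

**Converse.** For $0\le q\le K$, let $\mathcal L_q=\{S:|S|>q\}$ and $z_q=z_{\mathcal L_q}$. By Property 1, $\mathbf z$ is a power split. Also $h_{\mathcal L_q}=h_{(q+1)}$.

Apply (6) with $\mathcal U=\mathcal L_q$ and sum over $k$. The gains $\max(h_k,h_{(q+1)})$ are $h_{(1)},\dots,h_{(q)}$ together with $K-q$ copies of $h_{(q+1)}$. Therefore
$$\beta_q\sum_kR_k\le\mathbb E\sum_{i\le q}\log(1+h_{(i)}z_q)+(K-q)J(\mathcal L_q)-\sum_kJ(\mathcal L_q\cup\mathcal U_k).$$
A label $S$ belongs to $|S|$ of the families $\mathcal L_q\cup\mathcal U_k$ if $|S|\le q$, and to all $K$ otherwise. Hence (15) gives
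$$\sum_kJ(\mathcal L_q\cup\mathcal U_k)\ge\sum_{i\le q}J(\mathcal L_{i-1})+(K-q)J(\mathcal L_q).$$
Since $J(\mathcal L_{i-1})=\mathbb E\log(1+h_{(i)}z_{i-1})$, we obtain $\beta_q\sum_kR_k\le\Phi_q(\mathbf z)$ for every $q$, with the same $\mathbf z$.

**Achievability.** Take an optimal $\mathbf z$. Redrawing it from its conditional law given the sorted gains leaves every $\Phi_q$ unchanged. Use the nested mode with users ordered by decreasing gain, breaking ties uniformly. By exchangeability, this order is uniform and independent of the sorted gains and of $\mathbf z$. With $\Phi_0=0$, the mean total rate of layer $q$ is
$$\rho_q=\mathbb E\sum_{i\le q}\log\frac{1+h_{(i)}z_q}{1+h_{(i)}z_{q-1}}=\Phi_q-\Phi_{q-1}.$$

Labels of size $s$ need total rate $KR^*(\beta_s-\beta_{s-1})$ and may use layers $q\le s$. We have $\sum_{q\le s}\rho_q\ge KR^*\beta_s$ for all $s$. Filling these needs in increasing order of $s$ thus yields fractions $f_{q,s}\ge0$ with
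$$\sum_{s\ge q}f_{q,s}\le1,\qquad\sum_{q\le s}f_{q,s}\rho_q=KR^*(\beta_s-\beta_{s-1}).$$
Let each member of $\mathcal I_q$ spread a fraction $f_{q,s}$ of its rate evenly over the labels of size $s$ containing $\mathcal I_q$. By symmetry, all $K\binom{K-1}{s-1}$ queues with labels of size $s$ receive the same mean service. That service is $\pi_SR^*$.

**Formula (8).** The attainable vectors $(\Phi_q)$ form a compact convex set. By the minimax theorem,
$$KR^*=\min_{\boldsymbol\lambda\ge0,\ \sum_q\lambda_q\beta_q=1}\ \max_{\mathbf z}\sum_q\lambda_q\Phi_q.$$
With $\psi_q=\sum_{j\ge q}\lambda_j$, the objective is $\mathbb E\sum_q\int_{z_{q-1}}^{z_q}\psi_q\sum_{i\le q}u(h_{(i)},z)\,dz$. This is at most the expectation in (8). For $q<q'$ and $h_{(1)}>0$, the ratio $\sum_{i\le q'}u(h_{(i)},z)/\sum_{i\le q}u(h_{(i)},z)$ is nondecreasing in $z$. The largest maximizing index in (8) is therefore nondecreasing in $z$, and it defines a power split attaining equality. ∎

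### D. Proof of Theorem 4(a) and (b)

**(a)** Call user $k$ active if $c_k>\tau_k$. When $c_k=\tau_k$, use an independent coin so that the total probability of being active is $m$. Then $\mathbb E[c_k;\,k\text{ active}]=v_k$. If the active set is $S$, send one nested layer to $S$ at full power and serve the queues $(k,S)$. By independence, the mean service of $(k,S)$ is $v_k\pi_S$.

**(b)** We show that for every set $\mathcal K$ and integer $s\ge1$,
$$\frac{s}{s+1}R(\mathcal K)\le v(\mathcal K)+sC(\mathcal K).\tag{16}$$
Taking $\mathcal K=\{k:R_k>v_k\}$ then bounds $\sum_k(R_k-v_k)^+$ by $v([K])/s+(s+1)C([K])$. The choice $s=\lceil\sqrt{v([K])/C([K])}\rceil$ proves (b).

Number the users of $\mathcal K$ as $1,2,\dots$ in decreasing order of $\tau_k$, and fix bits $b_k\in\{0,1\}$. For each set $S$, run a counter with $\chi_0(S)=0$ and
$$\chi_k'(S)=\min\{\chi_{k-1}(S)+\mathbf 1_{k\in S},\,s\},\qquad\chi_k(S)=(\chi_k'(S)-b_k)^+.$$
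This is a buffer of size $s$ with arrivals at the members of $S$ and services $b_k$. The family $\mathcal F_k=\{S:\chi_{k-1}(S)=s\}$ is an up-set. An arrival at $k$ is accepted exactly when $S\notin\mathcal F_k$.

Since $\chi_k'=\sum_{i=1}^{s-1}\mathbf 1_{\{\chi_{k-1}\ge i\}}+\mathbf 1_{\mathcal F_k\cup\mathcal U_k}$ and $J\ge0$, inequality (15) gives
$$\widehat J(\chi_k)\le\widehat J(\chi'_k)\le\widehat J(\chi_{k-1})-J(\mathcal F_k)+J(\mathcal F_k\cup\mathcal U_k).$$
Summing shows that $\sum_k[J(\mathcal F_k)-J(\mathcal F_k\cup\mathcal U_k)]\le0$.

Because $z_{\mathcal U}\le P$, the right side of (6) is at most
$$J(\mathcal U)-J(\mathcal U')+\mathbb E\big(c_k-\log(1+Ph_{\mathcal U})\big)^+.$$
For $\ell\ge0$, let $S_\ell=\{k:c_k>\ell\}$. Then $\log(1+Ph_{\mathcal U})>\ell$ exactly when $S_\ell\in\mathcal U$. Taking $\mathcal U=\mathcal F_k$ and summing over $k$, we get
$$\sum_{k\in\mathcal K}R_k\sum_{S\ni k,\ S\notin\mathcal F_k}\pi_S\le\mathbb E\int_0^\infty\#\{k\in\mathcal K\cap S_\ell:S_\ell\notin\mathcal F_k\}\,d\ell.\tag{17}$$

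The integrand counts the accepted arrivals of $S_\ell$. The users with $\tau_k>\ell$ form an initial segment. Accepted arrivals in that segment number at most its final buffer content plus its services. The integrand is thus at most
$$s\mathbf 1_{S_\ell\cap\mathcal K\ne\emptyset}+\sum_{k\in\mathcal K}\big(b_k\mathbf 1_{\tau_k>\ell}+\mathbf 1_{\tau_k\le\ell<c_k}\big).$$
Now average over i.i.d. Bernoulli$(m)$ bits $b_k$. The right side of (17) is then at most $sC(\mathcal K)+v(\mathcal K)$.

On the left side, under the weights $\pi_S$, earlier users belong to $S$ independently with probability $m$. The counter is then a birth–death chain. Each possible move has probability $m(1-m)$, except the move from $s$ to $s-1$, which has probability $m$. Its stationary probability of state $s$ is $(1-m)/(s+1-m)\le1/(s+1)$. The recursion is monotone and starts at zero, so $\Pr\{\chi_{k-1}=s\}\le1/(s+1)$ for every $k$. This proves (16). ∎

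### E. Proof of Theorem 4(c)

For $\mathbf w\ge0$, define
$$\varphi(\mathbf w)=\mathbb E\int_0^P\max_kw_ku(h_k,z)\,dz,\qquad\Lambda^0=\{\mathbf r\ge0:\mathbf w\cdot\mathbf r\le\varphi(\mathbf w)\text{ for all }\mathbf w\ge0\}.$$
Tse [19] showed that, for fixed $\mathbf h$, the integral is the maximum of $\sum_kw_k\mu_{\{k\}}$ over $\Gamma(\mathbf h)$. A singleton group can serve every queue of its user. The separation theorem therefore gives $\Lambda^0\subseteq\Lambda^{NS}$. Write $\mathbf R|_{\mathcal K}$ for $\mathbf R$ with its entries outside $\mathcal K$ set to zero.

**Lemma 8.** *If $\mathbf R\in\Lambda^{\rm all}$ and $|\mathcal K|\le L<1/m$, then $\frac{1-Lm}{1-m}\mathbf R|_{\mathcal K}\in\Lambda^0$.*

*Proof.* Fix $\mathbf w\ge0$ and number $\mathcal K$ by decreasing weight. Let $Z$ collect its caches, so that $H(Z)\le LmNF$. Let $M_i$ be the files requested by its $i$th user, and put $\Theta_i=(Z,M_1,\dots,M_i)$.

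We average over requests, as in shared-link converses such as [20]. Draw the $d=o(N)$ requested files without replacement. Given the earlier files, the remaining ones are independent, so their conditional mutual informations with $Z$ sum to at most $H(Z)$. Given $Z$ and the earlier files, each new file thus has mean conditional entropy at least $F(1-LmN/(N-d))$. Hence some request list satisfies
$$\sum_iw_iH(M_i\mid\Theta_{i-1})\ge nT\Big(\frac{1-Lm}{1-m}\sum_iw_iR_i-o(1)\Big).$$
For this list, let $\gamma_t^0=0$, $\gamma^i_t=\max_{j\le i}h_j(t)$ and $z^i_t=z_t(\boldsymbol\gamma^i,\Theta_i)$. By (14),
$$w_iH(M_i\mid\Theta_{i-1})\le w_i\delta+n\sum_t\int_{z_t^i}^{z_t^{i-1}}w_iu(\gamma^i_t,z)\,dz.$$
Since the weights decrease, the integrand is at most $\max_jw_ju(h_j(t),z)$. For each $t$, the intervals lie in $[0,P]$ and do not overlap. Sum over $i$ and average over the fading. ∎

Let $\mathbf R\in\Lambda^{\rm all}$. Lemma 8 with $L=1$ gives $R_k\le\mathbb Ec_k\le v_k/m$. By part (a), this settles the case $m\ge1/17$.

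Otherwise, set $L=\lceil1/(3m)\rceil$, $y=Lm\in[1/3,2/5]$ and $\mathbf r=(1-y)\mathbf R$. Every restriction of $\mathbf r$ to at most $L$ users lies in $\Lambda^0$. Put
$$\varepsilon_k=\mathbb E(c_k-\tau_k)^+,\qquad\bar v_k=\tau_k/L+\varepsilon_k,\qquad\kappa=1+1/\log2.$$
Then $0<\bar v_k\le v_k/y$. Call user $k$ *weak* if $\tau_k\le\log2$, and *strong* otherwise.

**Weak users.** Let $\eta_k=(e^{\tau_k}-1)/P$. For a weak user, convexity gives $P\eta_k\le\tau_k/\log2$. Take any $L$ weak users, with weights $w_k=1/\bar v_k$. Integrating
$$\max_kw_ku(h_k,z)\le\max_kw_k\eta_k+\sum_kw_k\big(u(h_k,z)-u(\eta_k,z)\big)^+$$
and taking expectations, we get
$$\sum_k\frac{r_k}{\bar v_k}\le\varphi(\mathbf w)\le\max_k\frac{\tau_k}{\bar v_k\log2}+\sum_k\frac{\varepsilon_k}{\bar v_k}\le\kappa L.$$
So the set $\mathcal E_1$ of weak users with $r_k>\kappa\bar v_k$ has fewer than $L$ members.

**Strong users.** Sort any set $\mathcal K$ by decreasing $\tau_k$ and cut it into blocks of $L$ users, the last possibly shorter. Each block $\mathcal B$ satisfies
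$$r(\mathcal B)\le C(\mathcal B)\le\max_{k\in\mathcal B}\tau_k+\varepsilon(\mathcal B).$$
Bound the first block by $C(\mathcal K)$. In each later block, the largest $\tau_k$ is at most the average over the preceding block. With $C^+(\mathcal K)=\mathbb E\max_{k\in\mathcal K}(\log Ph_k)^+$ and $C^+(\emptyset)=0$, this yields
$$r(\mathcal K)\le\bar v(\mathcal K)+C(\mathcal K)\le\bar v(\mathcal K)+\log2+C^+(\mathcal K).\tag{18}$$

Let $\mathcal E_2$ maximize $r(\mathcal E)-2\bar v(\mathcal E)-C^+(\mathcal E)$ over sets of strong users. The maximum is nonnegative, so (18) gives $\bar v(\mathcal E_2)\le\log2$. Each strong user has $\bar v_k>(\log 2)/L$, so $|\mathcal E_2|\le L$. By maximality, any set $\mathcal K$ of strong users outside $\mathcal E_2$ satisfies
$$r(\mathcal K)-2\bar v(\mathcal K)\le C^+(\mathcal K\cup\mathcal E_2)-C^+(\mathcal E_2)\le C^+(\mathcal K).$$
Let $r'_k=(r_k-2\bar v_k)^+$ for these users, and $r'_k=0$ for all others. Then $r'(\mathcal K)\le C^+(\mathcal K)$ for every $\mathcal K$. Using $(\log Ph)^+=\int_0^P\mathbf 1_{hz\ge1}\,dz/z$, we find for all $\mathbf w\ge0$ that
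$$\mathbf w\cdot\mathbf r'\le\int_0^\infty C^+(\{k:w_k>\theta\})\,d\theta=\mathbb E\int_0^P\max_k\frac{w_k\mathbf 1_{h_kz\ge1}}{z}\,dz\le2\varphi(\mathbf w).$$
Thus $\mathbf r'\in2\Lambda^0$.

**Combining the classes.** Since $\kappa>2$,
$$\mathbf r\le\frac\kappa y\mathbf v+\mathbf r'+\mathbf r|_{\mathcal E_1}+\mathbf r|_{\mathcal E_2}.$$
By part (a) and convexity, $\mathbf R\in\frac{4+\kappa/y}{1-y}\Lambda^{NS}$. This factor is convex in $y$. It equals $16.99\ldots$ at $y=1/3$ and $16.84\ldots$ at $y=2/5$, so it is less than 17 throughout. ∎

### F. Completion of the Proof of Theorem 5

**Backlog.** If $\sum_S\pi_SQ_{k,S}(t)>Vg_k'(0)$, rule (9) admits nothing. Otherwise this sum grows by at most $A\sum_S\pi_S^2\le A$. Induction gives (11).

The queues are first-in-first-out, so all of user $k$'s admitted stream has been received except possibly its last $\max_SQ_{k,S}/\pi_S$ units. Hence $D_k(T)=\sum_{t<T}a_k(t)-O(1)$.

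**Utility.** Suppose a static policy supports $\mathbf R$, and let $\boldsymbol\mu^*(t)$ be its action for $\mathbf h(t)$. By (4), $R_k\le\mathbb Ec_k\le A$. Put $\Psi(t)=\frac12\sum_{k,S}Q_{k,S}(t)^2$. Squaring (1) and using (4) gives
$$\Psi(t+1)-\Psi(t)\le\frac12\sum_k\big(A^2+c_k(t)^2\big)+\sum_{k,S}Q_{k,S}(t)\big(\pi_Sa_k(t)-\mu_{k,S}(t)\big).$$
Compare (9) with the choice $a=R_k$, and (10) with $\boldsymbol\mu^*(t)$. Since $\pi_SR_k\le\mathbb E\mu^*_{k,S}$,
$$\begin{aligned}\Psi(t+1)-\Psi(t)-VU(\mathbf a(t))\le{}&\frac12\sum_k\big(A^2+c_k(t)^2\big)-VU(\mathbf R)\\&+\sum_{k,S}Q_{k,S}(t)\big(\mathbb E\mu^*_{k,S}-\mu^*_{k,S}(t)\big).\end{aligned}$$
By (4) and (11), the last term is a martingale difference with uniformly bounded variance. Its time average tends to zero almost surely. The time average of the first term on the right tends to a limit of at most $B$. Summing over $t<T$ and using $\Psi(T)\ge0=\Psi(0)$, we obtain
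$$\liminf_{T\to\infty}\frac1T\sum_{t<T}U(\mathbf a(t))\ge U(\mathbf R)-\frac BV.$$
Since $U$ is concave and Lipschitz, $\overline U\ge U(\mathbf R)-B/V$. Apply this to a sequence of rates approaching a maximizer in $\Lambda^{NS}$. ∎

### G. Proof of Proposition 6

Theorems 3 and 4 give $v_1\le R^*\le v_1+\Delta/K$. Since $C([K])\le\sqrt{K\,\mathbb Ec_1^2}$, we have $\Delta/K\to0$.

For $\mathbf R\in\Lambda^{CC}$, summing (5) over $\mathcal I\ni k$ gives $R_k\le\sum_{\mathcal I\ni k}\mathbb E\mu_{\mathcal I}$. A group whose weakest member has rank $i$ has at most $i$ members. Let $\widehat G$ be the empirical tail of $h_1,\dots,h_K$. By (2),
$$\frac1K\sum_kR_k\le\mathbb E\sum_i\frac iK\int_{z_{i-1}}^{z_i}u(h_{(i)},z)\,dz\le\mathbb E\int_0^P\sup_\eta\widehat G(\eta)u(\eta,z)\,dz.$$
Replacing $\widehat G$ by $G$ changes this by at most $P\,\mathbb E\sup_\eta\eta|\widehat G(\eta)-G(\eta)|$. On any interval $[0,\eta_0]$, the expected supremum tends to zero by the Glivenko–Cantelli theorem. Beyond $\eta_0$, it is at most $2\mathbb E[h_1;\,h_1\ge\eta_0]$. Letting $\eta_0\to\infty$ proves (12). ∎
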